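# Darboux transformations for several twisted derivations and their factorization for supersymmetric nets

Claude

*Autonomous unpublished manuscript*

**Abstract.** Li and Nimmo showed that iterated Darboux transformations for one twisted derivation are given by a quasideterminant. We extend their formula to hyperbolic systems (nets) in any number $s$ of twisted derivations over any noncommutative algebra. We prove that it gives every nondegenerate Darboux transformation with a full set of seed solutions. We then determine how these transformations factorize for $s\ge2$ superderivatives. Each is a product of transformations of order two and at most one odd transformation of order at most $2s-3$, and this bound is attained for every $s$. For $s=2$, a case left open by Li, Shemyakova and Voronov, first order factors suffice except for one explicit family.

## 1 Introduction

Crum's formula expresses a sequence of first order Darboux transformations as a ratio of Wronskians. Etingof, Gelfand and Retakh [1] gave its noncommutative form, and Liu and Mañas [2] found a superdeterminant version for the Manin–Radul super KdV equation. Li and Nimmo [3] unified these results by means of a twisted derivation. Li, Shemyakova and Voronov [4] established the converse on the superline, where they classified the Darboux transformations of nondegenerate operators by super Wronskians and factorized them into first order steps.

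With several independent variables, Laplace transformations appear alongside those of Wronskian type. Determinant formulae go back to Darboux [5] in the plane, and were obtained by Liu and Mañas [6] for multidimensional conjugate nets and quadrilateral lattices. Shemyakova [7] proved that the Darboux transformations of $\partial_x\partial_y+a\partial_x+b\partial_y+c$ are products of first order ones, provided that the Laplace chain is long enough. Smirnov [8] obtained discrete and semi-discrete analogues. The two-dimensional supersymmetric case was raised in [4], and we know of no later solution.

In this paper we treat any number $s$ of variables. Theorem 1 extends the formula of [3] to $s$ twisted derivations, includes Laplace transformations, and supplies a converse. Theorems 2 and 3 solve the factorization problem for superderivatives. The answer differs from the classical one: irreducible transformations of order two occur already for $s=2$, and of order $2s-3$ in general. The reason is that the even and odd components of a supersymmetric net impose two separate systems of submodular inequalities, and a factor has to satisfy both. As in [4], we consider transformations whose leading coefficients are invertible.

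Section 2 recalls the tools that we need. Section 3 contains the quasideterminant formula, and Section 4 the factorization theorems. Conclusions are drawn in Section 5.

## 2 Quasideterminants and base polyhedra

### 2.1 Quasideterminants

For an invertible square matrix $A$ over a ring, a column $B$, a row $C$ and an element $d$, write

$$\begin{vmatrix}A&B\\ C&\boxed{d}\end{vmatrix}=d-CA^{-1}B .$$

If the whole matrix is an even supermatrix and $d$ lies in a diagonal block, this is a ratio of Berezinians up to sign [9], [3, §2.3].

### 2.2 Base polyhedra

Let $V$ be a finite set, with unit vectors $e_v\in\mathbb R^V$. Put $z(I)=\sum_{v\in I}z_v$ and $\mathbf 1_I=\sum_{v\in I}e_v$. A superscript $+$ denotes the positive part.

A function $f:2^V\to\mathbb Z\cup\{+\infty\}$ is *submodular* if $f(I)+f(J)\ge f(I\cup J)+f(I\cap J)$ for all $I,J$. It is *crossing submodular* if this holds whenever $I\cap J\neq\emptyset$ and $I\cup J\ne V$. Let $f$ be crossing submodular and nonnegative, with $f(\emptyset)=f(V)=0$. Then

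$$B=\{z\in\mathbb R^V: z(V)=0,\ z(I)\le f(I)\text{ for all }I\}$$

contains $0$. By a theorem of Fujishige [10], $B$ can also be defined by an integer-valued submodular function. It therefore has the following standard properties [11, Chapters II and III].

**(B1)** Every $z$ in the cone generated by $B$ is a nonnegative combination of vectors $e_i-e_j$ that lie in this cone and have $z_i>0>z_j$.

**(B2)** (Edmonds [12].) The intersection of two such polyhedra with a box with integer bounds has integer vertices.

## 3 Darboux transformations for several twisted derivations

### 3.1 Nets and their expansions

Let $\mathcal A$ be an associative unital $\mathbb C$-algebra and $S=\{1,\dots,s\}$. For $i\in S$, let $\sigma_i$ be an automorphism of $\mathcal A$ and $D_i$ a linear map with $D_i(ab)=D_i(a)b+\sigma_i(a)D_i(b)$. Assume that the $\sigma_i$ commute and that, for $i\ne j$,

$$D_iD_j=\varepsilon_{ij}D_jD_i,\qquad D_i\sigma_j=\varepsilon_{ij}\sigma_jD_i,\qquad \varepsilon_{ij}=\varepsilon_{ji}=\pm1 .$$

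This allows derivatives, differences, $q$-differences and superderivatives in independent variables. Let $R$ be the ring generated by $\mathcal A$ and symbols $D_i$, with relations $D_ia=\sigma_i(a)D_i+D_i(a)$ and $D_iD_j=\varepsilon_{ij}D_jD_i$.

Consider operators

$$L_{ij}=D_iD_j+a_{ij}D_i+b_{ij}D_j+c_{ij},\qquad i<j. \tag{1}$$

Let $E=R/\sum RL_{ij}$, and let $\phi$ be the class of $1$. We call (1) a *net* if $\phi$ and the $D_i^k\phi$, $k\ge1$, form a basis of $E$ as a left $\mathcal A$-module. This is automatic for $s\le2$, and for $s\ge3$ it expresses the compatibility of the system. A solution $\theta\in\mathcal A$ of the equations $L_{ij}(\theta)=0$ defines an $R$-linear map $E\to\mathcal A$ by $\langle P\phi,\theta\rangle=P(\theta)$.

Let $\pi_i(\eta)\in\mathcal A[D_i]$ be the part of $\eta\in E$ along $\phi,D_i\phi,D_i^2\phi,\dots$. Since $\sigma_i$ is invertible, the series $\sum_{k\le N}a_kD_i^k$ form a ring $\mathcal A((D_i^{-1}))$. The next lemma is an algebraic version of the wave function expansions used for conjugate nets in [13].

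**Lemma 1.** *There is a unique left $\mathcal A[D_i]$-linear map $\mu_i:E\to\mathcal A((D_i^{-1}))$ such that $\mu_i(\eta)-\pi_i(\eta)$ always has order at most $0$. The order $v_i(\eta)$ of $\mu_i(\eta)$ satisfies $v_i(D_j\eta)\le v_i(\eta)$ for $j\ne i$.*

*Proof.* By induction on $k$, for $j\neq i$ the element $D_jD_i^k\phi$ lies in the span of $D_j\phi,\phi,\dots,D_i^k\phi$. Hence $\pi_i(D_i\eta)-D_i\pi_i(\eta)$ has order at most $1$. Also, for $k\geq0$, the condition $\operatorname{ord}\pi_i(\eta)\le k$ is preserved by $D_j$.

The first fact shows that the limit
$$\mu_i(\eta)=\lim_{N\to\infty}D_i^{-N}\pi_i(D_i^N\eta)$$
exists, commutes with $D_i$, and differs from $\pi_i(\eta)$ by a series of order at most $0$. Writing $D_i^Na=\sum a_lD_i^l$, we find that
$$D_i^N\big(\mu_i(a\eta)-a\mu_i(\eta)\big)=\sum_l\big(\mu_i(a_lD_i^l\eta)-a_l\mu_i(D_i^l\eta)\big)$$
has order at most $0$ for every $N$. Thus $\mu_i$ is $\mathcal A$-linear. The difference of two such maps commutes with $D_i$ and has values of order at most $0$, so it vanishes.

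Finally, $v_i(\eta)\le k$ if and only if $\operatorname{ord}\pi_i(D_i^N\eta)\le N+k$ for all large $N$. This condition is preserved by $D_j$. ∎

Write $\mu_i(\eta)=\sum_k\mu_{i,k}(\eta)D_i^k$. The coefficients are explicit: $\mu_i(\phi)=1$, and for $i<j$
$$\mu_i(D_j\phi)=-(D_i+b_{ij})^{-1}(a_{ij}D_i+c_{ij}).$$
For $m\in\mathbb Z^S$ put $E_m=\{\eta: v_i(\eta)\le m_i\text{ for all }i\}$. If $m\ge0$, this has the basis $\phi$, $D_i^k\phi$ with $1\le k\le m_i$.

### 3.2 Darboux transformations

An element $\psi=M\phi$ is a *Darboux transformation* if $L'_{ij}\psi=0$ for some operators of the form (1). For $s=2$ this is the intertwining relation $L'M=NL$, with $M$ taken modulo $RL$ as in [7].

We call $\psi$ *nondegenerate of type* $n\in\mathbb Z^S$ if $v_i(\psi)=n_i$ and $\mu_{i,n_i}(\psi)$ is invertible for every $i$. Its *order* is $\max n_i$. Put $E'=R\psi$. Solutions $\theta_1,\dots,\theta_r$, with $r=n(S)$, are a *full set of seeds* if they induce an isomorphism $E/E'\to\mathcal A^r$. A *right factor* of $\psi$ is a nondegenerate transformation $\psi''$ with $\psi\in R\psi''$.

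**Lemma 2.** *Let $\psi$ be nondegenerate of type $n$.*

(i) *For $m\ge n$, the module $E'\cap E_m$ has the basis $\psi$, $D_i^k\psi$ with $1\le k\le m_i-n_i$. In particular, $L'$ is a net.*

(ii) *For each $j$, the quotient map together with the functionals $\mu_{i,k}$ $(n_i<k\le0)$ and $\mu_{j,n_j}$ maps $E_{n^+}$ isomorphically onto $(E/E')\oplus\mathcal A^{q+1}$, where $q=n^+(S)-n(S)$.*

(iii) *If $\psi''$ is a right factor of type $n''$, then $\psi$ is a nondegenerate transformation of the net of $\psi''$, of type $n-n''$.*

*Proof.* (i) The equations $L'_{ij}\psi=0$ show that $\psi$ and the $D_i^k\psi$ span $E'$. By Lemma 1, $\mu_i(D_i^k\psi)$ has order $n_i+k$ and invertible leading coefficient, while $v_j(D_i^k\psi)\le n_j$ for $j\ne i$. Comparing leading coefficients gives the claim.

(ii) The kernel lies in $E'\cap E_{n-e_j}$, which is zero by (i). Subtracting multiples of the $D_i^k\psi$ shows that $E=E'+E_n$, so $E_{n^+}$ maps onto $E/E'$. On the basis of $E'\cap E_{n^+}$ given in (i), the $q+1$ functionals form a triangular matrix with invertible diagonal. This proves surjectivity.

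(iii) By uniqueness in Lemma 1, the expansions for the net of $\psi''$ are $\eta\mapsto\mu_i(\eta)\mu_i(\psi'')^{-1}$. ∎

Now let $n\in\mathbb Z^S$ have $r=n(S)\ge0$, let $\theta_1,\dots,\theta_r$ be solutions, and put $t=n^+(S)$. Let $\ell_1,\dots,\ell_t$ be the functionals
$$\langle\,\cdot\,,\theta_l\rangle\quad(1\le l\le r),\qquad \mu_{i,k}\quad(n_i<k\le0).$$
Let $\eta_0,\dots,\eta_t$ be the basis $\phi$, $D_i^k\phi$ $(1\le k\le n_i)$ of $E_{n^+}$. Let $W_j$ be the square matrix with rows $\big(\ell_1(\eta_a),\dots,\ell_t(\eta_a),\mu_{j,n_j}(\eta_a)\big)$.

**Theorem 1.** *A nondegenerate Darboux transformation of type $n$ with full set of seeds $\theta_1,\dots,\theta_r$ exists if and only if $W_1,\dots,W_s$ are invertible. It is unique up to an invertible left factor. If $n_j\ge1$ and $\eta_t=D_j^{n_j}\phi$, it is*

$$\psi=\begin{vmatrix}\ell_1(\eta_0)&\cdots&\ell_t(\eta_0)&\eta_0\\ \vdots&&\vdots&\vdots\\ \ell_1(\eta_t)&\cdots&\ell_t(\eta_t)&\boxed{\eta_t}\end{vmatrix}. \tag{2}$$

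*Proof.* Necessity is Lemma 2(ii). Conversely, suppose that every $W_j$ is invertible. Then each $\mu_{j,n_j}$ maps the common kernel of the $\ell$'s in $E_{n^+}$ isomorphically onto $\mathcal A$. This kernel is therefore $\mathcal A\psi$, where $\psi\in E_n$ and all $\mu_{j,n_j}(\psi)$ are invertible.

Let $K\subset E$ be the common kernel of the seeds. It is an $R$-submodule, $K\cap E_n=\mathcal A\psi$, and the seeds identify $E/K$ with $\mathcal A^r$. Removing leading terms with multiples of the $D_i^k\psi$ shows that, for $m\geq n$, the module $K\cap E_m$ is spanned by $\psi$ and the $D_i^k\psi$ with $k\le m_i-n_i$. Thus $K=R\psi$, and
$$D_iD_j\psi\in K\cap E_{n+e_i+e_j}=\mathcal A\psi+\mathcal AD_i\psi+\mathcal AD_j\psi .$$
These are the equations $L'_{ij}\psi=0$. Any transformation with the stated type and seeds lies in $K\cap E_n$, which gives uniqueness.

If $\eta_t=D_j^{n_j}\phi$, the last column of $W_j$ is $(0,\dots,0,1)^T$. So the upper left $t\times t$ block is invertible and (2) is defined. It is annihilated by every $\ell_a$ and has $\mu_{j,n_j}=1$. ∎

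**Remark 1.** For $s=1$, (2) is the formula of [3, §3.1], under our assumption that $\sigma$ is invertible. For general $s$, types add under composition. So any sequence of nondegenerate transformations whose seeds are the transforms of $\theta_1,\dots,\theta_r$ is given by (2), whatever the order of the steps. The columns $\mu_{i,k}$ account for the Laplace transformations in the sequence.

## 4 Supersymmetric nets

Let $s\ge2$ and let $\mathcal A$ be supercommutative. Assume that the ideal $\mathfrak m$ generated by the odd elements is nilpotent, and that $F=\mathcal A/\mathfrak m$ is a field. Let the $D_i$ be anticommuting superderivatives, and put $\partial_i=D_i^2$. The operators $L_{ij}$ are taken to be even. From now on, *transformation* means a homogeneous nondegenerate Darboux transformation, and seeds are homogeneous.

The main example is the algebra of germs of meromorphic functions of $x_i,\xi_i$ and finitely many odd parameters, with $D_i=\partial_{\xi_i}+\xi_i\partial_{x_i}$. Here **every transformation has a full set of seeds near a generic point**. Indeed, $E/E'$ is free of finite rank by Lemma 2(ii), since $\mathcal A$ is local. The $D_i$ and $\partial_i$ define a flat connection on it, and the coordinates in a local horizontal frame are the seeds.

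### 4.1 Reduction modulo nilpotents

A bar denotes reduction modulo $\mathfrak m$. A matrix over $\mathcal A$ is invertible exactly when its reduction is. Write $\bar E=E/\mathfrak mE=X\oplus Y$, where $X$ is the even part and $Y$ the odd part.

The $D_i$ need not act on $\bar E$, but the $\partial_i$ do. Let $\bar v_i$ be the order of the reduced expansion $\bar\mu_i$. Its finite values are even on $X$ and odd on $Y$. The criterion at the end of the proof of Lemma 1, with $\partial_i^N$ in place of $D_i^N$, gives
$$\bar v_i(\partial_i\eta)=\bar v_i(\eta)+2,\qquad \bar v_j(\partial_i\eta)\le\bar v_j(\eta)\quad(j\ne i). \tag{3}$$

Let $\psi$ be a transformation of type $n$, and let $\bar E'$ be the image of $E'$ in $\bar E$. The argument for Lemma 2(i) gives:

$(*)$ *An element of $\bar E'$ with $\bar v_i\le n_i$ for all $i$ is a multiple of $\bar\psi$. If one of these inequalities is strict, it is zero.*

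Invertible homogeneous elements of $\mathcal A$ are even, so every $n_i$ has the parity of $\psi$. Let $\rho_0$ and $\rho_1$ be the dimensions of the even and odd parts of $\bar E/\bar E'$. They are also the numbers of even and odd seeds in a full set. Counting parities in Lemma 2(ii) gives

$$(\rho_0,\rho_1)=\begin{cases}\big(m(S),\,m(S)\big)&\text{if } n=2m,\\ \big(m(S)+1,\ m(S)+s-1\big)&\text{if } n=2m+\mathbf 1_S.\end{cases} \tag{4}$$

**Remark 2.** The elementary operator $D_i-D_i(\theta)\theta^{-1}$ of [3] is never a transformation in this sense when $s\ge2$. Its type would have $n_j\le-1$ for $j\ne i$, so (4) would give $\rho_0\le2-s$. But the even solution $\theta$ forces $\rho_0\ge1$. Thus (2) cannot be reached here by iterating that operator. It is still a ratio of Berezinians, by §2.1, when applied to a solution with the parity of $\psi$.

Put $V=S\cup\{0\}$. The additional index will count seeds. For $Z\in\{X,Y\}$ and an integer vector $z$, let
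$$Z_z=\{\eta\in Z:\bar v_i(\eta)\le2z_i\text{ for all }i\in S\}.$$
Call $z\in\mathbb Z^V$ *admissible for* $Z$ if $Z_z\cap\bar E'=0$ and $\dim Z_z\le-z_0$.

**Lemma 3.** *There are submodular functions $f_X,f_Y$ on subsets of $V$, vanishing on $\emptyset$, such that $z$ is admissible for $Z$ if and only if $z(I)\le f_Z(I)$ for all $I\subset V$. Moreover*
$$f_X(V)=-1,\qquad f_X(S)=\rho_0-1,\qquad f_Y(V)=0,\qquad f_Y\ge0,$$
*and $f_X(I)\ge0$ unless $I\supset S$.*

*Proof.* Let $Z^I$ consist of those $\eta\in Z$ with $\bar\mu_j(\eta)=0$ for $j\in S\setminus I$, and with $\eta\in\bar E'$ if $0\notin I$. It is stable under the $\partial_i$ by (3). Put $Z^I_z=Z^I\cap Z_z$ and
$$g_I(z)=z(I\cap S)-\dim Z^I_z .$$
Raising $z_i$ by one raises $\dim Z_z^I$ by at most one if $i\in I$, and leaves it unchanged otherwise. So $g_I$ is nondecreasing. Let $f_Z(I)$ be its limit as all $z_i\to\infty$. Since $Z^I_z\cap Z^J_z=Z^{I\cap J}_z$ and $Z^I_z+Z^J_z\subset Z_z^{I\cup J}$, the function $f_Z$ is submodular.

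Suppose that no $\bar\mu_i$ with $i\in I\cap S$ vanishes identically on $Z^I_z$. Applying powers of $\partial_i$ and using (3), we see that every further increase of such a $z_i$ by one raises the dimension by exactly one. Hence $g_I(z)=f_Z(I)$. Now choose $I\cap S$ to be the set of indices $i$ for which $\bar\mu_i$ is nonzero on $Z_z$, or on $Z_z\cap\bar E'$. This gives
$$\dim Z_z=\max_{I\subset S}\big(z(I)-f_Z(I\cup\{0\})\big),\qquad \dim (Z_z\cap\bar E')=\max_{I\subset S}\big(z(I)-f_Z(I)\big),$$
which proves the criterion.

For large $z$ we have $\dim X_z=z(S)+1$ and $\dim Y_z=z(S)$, and $X_z\cap\bar E'$ has codimension $\rho_0$ in $X_z$. This gives the stated values. The inequalities follow from $Y_0=0$ and $X_{-e_j}=0$ for $j\in S$. ∎

**Lemma 4.** *Let $\psi$ have a full set of seeds, and let $\delta\in\mathbb Z^V$ have $\delta(V)=0$. Suppose that $\delta$ is admissible for $Y$, and that $\delta-e_j$ is admissible for $X$ for every $j\in S$. Then $\psi$ has an even right factor of type $(2\delta_i)_{i\in S}$, and both factors have full sets of seeds.*

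*Proof.* Put $d=-\delta_0=\delta(S)\geq0$. The spaces $X_{\delta-e_j}$ and $Y_\delta$ have dimension at most $d$ and meet $\bar E'$ trivially. The field $\mathbb C$ is infinite, so we can choose, one after another, $d$ complex linear combinations of the even seeds whose common kernel meets each $X_{\delta-e_j}$ trivially. Choose $d$ combinations of the odd seeds for $Y_\delta$ in the same way.

For these $2d$ solutions and the type $2\delta$, each square matrix $\bar W_j$ has zero kernel. Theorem 1 gives a transformation $\psi''$, which is even by uniqueness. The module $R\psi''$ is the common kernel of the chosen solutions, so it contains $E'$. Complete the chosen solutions to a homogeneous basis of the complex span of the seeds. The transforms of the added ones are a full set of seeds for the left factor. ∎

### 4.2 Factorization

**Theorem 2.** *Let $s\geq2$.*

(i) *Every transformation with a full set of seeds is a product of even transformations of order at most two, followed, if it is odd, by one odd transformation of order at most $2s-3$.*

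(ii) *There is a net with a transformation of order $2s-3$ that has a full set of seeds and is not a product of two transformations of positive order.*

Part (ii) is proved in §4.3. For part (i), put $V'=V$ if $\rho_0\ge1$ and $V'=S$ if $\rho_0=0$. Regard $\mathbb R^{V'}$ as a subspace of $\mathbb R^V$, and define
$$B_X=\{z\in\mathbb R^{V'}:z(V')=0,\ z(I)\le f_X(I)\text{ for }I\subsetneq V'\},$$
$$B_Y=\{z\in\mathbb R^{V}:z(V)=0,\ z(I)\le f_Y(I)\text{ for }I\subset V\}.$$
By Lemma 3, $f_X\geq0$ on proper subsets of $V'$, so both polyhedra are of the kind described in §2.2. Every integer point of $B_X\cap B_Y$ satisfies the hypotheses of Lemma 4. When $\rho_0=0$, this uses $f_X(I\cup\{0\})=f_X(I)$, which holds because $X\subset\bar E'$.

Let $\mathcal J$ be the family of nonempty proper subsets $J\subset V'$ with $f_X(V'\setminus J)=0$. The cone generated by $B_X$ is given by $z(V')=0$ and $z(J)\ge0$ for $J\in\mathcal J$.

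**Lemma 5.** *Let $y\in B_Y$. Let $w\in\mathbb R^{V'}$ satisfy $w(V')\ge0$ and $w(J)\ge0$ for all $J\in\mathcal J$. If*
$$\max_v y_v>\sum_{v\in V}(w_v-y_v)^+,$$
*then $B_X\cap B_Y$ contains a nonzero $\delta\in\{0,\pm1\}^V$ such that $\delta_vy_v>0$ whenever $\delta_v\ne0$.*

*Proof.* Among the $z\le w$ in $\mathbb R^{V'}$ that satisfy the inequalities imposed on $w$, choose one with $z(V')$ minimal. We claim that $z(V')=0$. Otherwise no coordinate can be lowered, so every $v\in V'$ lies in some $J\in\mathcal J$ with $z(J)=0$. If two such sets intersect, submodularity and nonnegativity of $f_X$ give $J\cap J'\in\mathcal J$ and $J\cup J'\in\mathcal J\cup\{V'\}$. Then $z(J\cup J')=0$. So $V'$ is a disjoint union of sets on which $z$ sums to zero, a contradiction. Thus $z$ lies in the cone of $B_X$.

Decompose $z$ and $y$ according to (B1). For each term $c(e_i-e_j)$ of $z$, draw a red arc $j\to i$ of weight $c$. For each term $c(e_i-e_j)$ of $y$, draw a blue arc $i\to j$ of weight $c$. The net inflow at $v$ is $z_v-y_v$.

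If there were no directed cycle, this flow would be a sum of simple paths of total weight $\sum(z_v-y_v)^+\le\sum(w_v-y_v)^+$. But the outflow at a vertex where $y$ is maximal is at least $\max y_v$. So a simple directed cycle exists.

The sign conditions in (B1) force the colours along this cycle to alternate. Let $\delta^\circ$ be $+1$ at the heads of its red arcs, $-1$ at their tails, and $0$ elsewhere. Summing over the red arcs, and then over the blue arcs, shows that $\delta^\circ$ lies in both cones. Its nonzero entries have the signs of the corresponding entries of $y$.

A small positive multiple of $\delta^\circ$ lies in $B_X\cap B_Y$ and in the box with opposite corners $0$ and $\delta^\circ$. By (B2), this intersection has a nonzero integer vertex $\delta$. ∎

*Proof of Theorem 2(i).* Suppose that $\psi$ is even of order at least $4$, or odd of order at least $2s-1$. It suffices to split off a right factor of order two so that $\nu=\sum|n_i|+\rho_0$ decreases. We obtain it from Lemma 4, with a nonzero $\delta\in\{0,\pm1\}^V$. Such a factor has order two, because $\delta_0\le0$ and $\delta(V)=0$. It replaces $n_i$ by $n_i-2\delta_i$ and $\rho_0$ by $\rho_0+\delta_0$.

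Let $m$ be as in (4), and define $x\in\mathbb Z^V$ by $x_i=m_i$ for $i\in S$ and $x_0=-\rho_0$.

*Even case.* By $(*)$ and (4), $x\in B_Y$, and $x-e_j$ is admissible for $X$ for every $j\in S$. Choosing $j\in J$ shows that $x(J)\ge0$ for every $J\in\mathcal J$ that meets $S$. The set $\{0\}$ belongs to $\mathcal J$ only if $\rho_0=1$, and then $x_0=-1$.

Take $y=x$. Take $w=x+e_0$ if $\rho_0\ge1$, and $w=x$ otherwise. Since $\max m_i\ge2$, Lemma 5 applies. The signs of $\delta$ agree with those of $m$, so $\nu$ decreases.

*Odd case.* Here $x$ is admissible for $X$ and $x(V')=-1$. Hence $x(J)\ge-1$ for $J\in\mathcal J$. By $(*)$ and (4), for each $j\in S$,
$$y^j=x+\mathbf 1_S-e_j-(s-2)e_0\in B_Y .$$
Fix $i$ with $m_i\ge s-1$.

Suppose first that $m_j\ne-1$ for some $j\ne i$. Take $y=y^j$ and $w=x+\mathbf 1_{V'}-e_j$. Then $w(V')\geq0$, and $w(J)\ge0$ for every $J\in\mathcal J$ other than $\{j\}$. If $\{j\}\in\mathcal J$, then $m_j\ge-1$, so $w_j=m_j\ge0$. Also $w-y$ is $(s-1)e_0$ or $(s-2)e_0$, while $y_i\ge s$. So Lemma 5 applies. For $l\in S$, its sign condition gives $n_l\ge1$ if $\delta_l=1$, and $n_l\le-3$ if $\delta_l=-1$. Some entry of $\delta$ is negative, so $\nu$ decreases.

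Suppose next that $m_j=-1$ for all $j\ne i$. For $i\in I\subset S$ we have $f_Y(I)\ge y^i(I)=m_i\geq1$ and $f_X(I)\ge m(I)$. Moreover $m(I)\ge1$ if $I\ne S$, and $m(S)\ge0$. Together with the bounds in Lemma 3, these inequalities show that $\delta=e_i-e_0$ satisfies the hypotheses of Lemma 4. Again $\nu$ decreases. ∎

### 4.3 An irreducible transformation of order $2s-3$

*Proof of Theorem 2(ii).* Take $F=\mathbb C(x_1,\dots,x_s)$ and $\mathcal A=F[\xi_1,\dots,\xi_s]$. Let $\mathcal U$ be the $F$-space with basis $\partial_i^kU_i$, $\partial_i^kP_i$ $(k\ge0)$, where the $U_i$ are even and the $P_i$ are odd. Define commuting actions of the $\partial_j$ by
$$\partial_jP_1=\frac{x_1^{s-2}}{(s-2)!}P_j\quad(j\ge2),$$
and by $\partial_jU_i=0$ and $\partial_jP_i=0$ in all other cases with $j\ne i$. In $\mathcal A\otimes_F\mathcal U$, put
$$\phi=\sum_iH_i(U_i+\xi_iP_i),\qquad H_i=\prod_{l\ne i}(x_i-x_l)^{-1}.$$

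*The net.* Put $p_i=H_iP_i$ and $\alpha_{ij}=(x_i-x_j)^{-1}$. Then $\partial_jp_i=\alpha_{ij}p_i+\beta_{ij}p_j$ for some $\beta_{ij}\in F$. From $D_i\phi=p_i+\xi_i\partial_i\phi$ we obtain
$$D_jD_i\phi-\xi_j(\alpha_{ij}D_i\phi+\beta_{ij}D_j\phi)+\xi_i(\alpha_{ji}D_j\phi+\beta_{ji}D_i\phi)=\xi_j\xi_i\Lambda_{ij}\phi,$$
where
$$\Lambda_{ij}=\partial_i\partial_j-\alpha_{ij}\partial_i-\alpha_{ji}\partial_j=(x_i-x_j)^{-1}\partial_i\partial_j\circ(x_i-x_j).$$
This Euler–Poisson–Darboux operator annihilates every $H_l$ and every $H_lU_l$. For $l\ne i,j$ it maps $p_l$ into $Fp_i+Fp_j$. Since $\xi_ip_i=\xi_iD_i\phi$, the right side is a combination of $D_i\phi$ and $D_j\phi$. So $\phi$ satisfies a system (1).

The reductions of $\phi$ and the $D_i^k\phi$ are linearly independent. Hence the system is a net, and $\bar E\subset\mathcal U$. For $\eta\in X$, the order $\bar v_j(\eta)$ is twice the order of the highest derivative of $U_j$ in $\eta$, and is $-\infty$ if none occurs.

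*The transformation.* Take $n=(2s-3,-1,\dots,-1)$ and the $s-2$ odd solutions $\xi_1H_1x_1^k$, $0\le k\le s-3$. They arise by setting $P_1=x_1^k$ and all other $U_i,P_i$ equal to zero.

The even block of $\bar W_j$ has entries
$$\partial_1^kH_l/H_l=k!\,(x_l-x_1)^{-k},\qquad 0\le k\le s-2,\quad 2\le l\le s,$$
so it is invertible by Vandermonde's formula. On the odd part of $\bar E_{n^+}$, the common kernel of the seeds is spanned by $\gamma=\partial_1^{s-2}P_1$. Since $\partial_j\gamma=P_j$ for $j\ge2$, we have $\bar v_j(\gamma)=n_j$ for all $j$. So the odd block is invertible too. Theorem 1 gives a transformation $\psi$ with $\bar\psi\in F\gamma$ and $\rho_0=0$.

*Irreducibility.* Let $\psi''$ be a right factor of type $n''$. It also has $\rho_0=0$.

If $\psi''$ is even, then $n''(S)=0$ by (4). Finite values of $\bar v_j$ on $X$ are nonnegative, so $n''=0$.

If $\psi''$ is odd, then $n''(S)=n(S)$ by (4). The element $\partial_j\gamma\in\bar E'$ has $\bar v_j=n_j+2$, and it is annihilated by $\partial_l$, hence by $\bar\mu_l$, for $l\ne j$. Applying $(*)$ to $\psi''$ gives $n''_j<n_j+2$. By parity $n''\le n$, so $n''=n$ and the left factor has order zero. ∎

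### 4.4 Two superderivatives

Let $L=D_1D_2+aD_1+bD_2+c$. Put $p=(D_1+b)\phi$ and $q=(D_2-a)\phi$. Then
$$(D_2-a)p=h\phi,\qquad (D_1+b)q=-k\phi,$$
where $h=c-ab+D_2(b)$ and $k=c-ab+D_1(a)$ are the Laplace invariants.

By (4), $\rho_0=\rho_1=\rho:=(n_1+n_2)/2$, and a first order transformation has one of three types. Those of types $(1,-1)$ and $(-1,1)$ are the Laplace transformations $p$ and $q$. They exist exactly when $h$, respectively $k$, is invertible. Those of type $(1,1)$ have an even seed $\theta_0$ and an odd seed $\theta_1$. By Theorem 1, they exist exactly when $\theta_0$ is nonzero on $\bar\phi$, and $\theta_1$ is nonzero on $\bar p$ and $\bar q$.

Let $h',k'$ be the invariants of $L'$. Call $\psi$ *exceptional* if $\rho\ge1$ and either

- its type is $(2\rho,0)$ and $h,k'$ are nilpotent, or
- its type is $(0,2\rho)$ and $k,h'$ are nilpotent.

**Theorem 3.** *Let $\psi$ be a transformation of $L$ of order $N\ge1$ with a full set of seeds. If $\psi$ is not exceptional, it is a product of $N$ first order transformations. If it is exceptional, it has no first order right factor, and it is a product of $N/2$ transformations of order two.*

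*Proof.* By symmetry assume that $n_1\ge n_2$, so $N=n_1$. Applying $D_2-a$ and $D_1+b$ to the equations for $p$ and $q$ gives
$$\partial_2\bar p\in\bar h\bar q+F\bar p,\qquad \partial_1\bar q\in-\bar k\bar p+F\bar q. \tag{5}$$
By (3), $\bar h=0$ if and only if $\bar\mu_2(\bar p)=0$, and $\bar k=0$ if and only if $\bar\mu_1(\bar q)=0$. The same holds for any transformed net. Let $\chi$ span the line $X_{(1,-1)}$. We need four facts.

(a) *If $\rho>0$, then $\bar\phi,\bar p\notin\bar E'$. If $n_1\ge2$ and $n_2\ge0$, then $\chi\notin\bar E'$.* The element $\bar\phi$ generates $X$ under the $\partial_i$. If $\bar h\ne0$, then $\bar p$ generates $Y$ by (5). The remaining cases follow from $(*)$.

(b) *If $\bar h=0$, then $n_2\ge0$.* The elements $\partial_1^l\bar p$ with $2l+1\le n_1$ are annihilated by $\bar\mu_2$. By $(*)$, their span meets $\bar E'$ trivially. Hence $\lceil n_1/2\rceil\le\rho$.

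(c) *If $\rho>0$ and $\bar q\in\bar E'$, then $\bar k=0$ and $n_2\le0$.* If $\bar k\neq0$, then $\bar q$ generates $Y$, which is impossible. So $\bar v_1(\bar q)=-\infty$ and $\bar v_2(\bar q)=1$, and $(*)$ gives $n_2\le0$.

(d) *For type $(2\rho,0)$ with $\rho\geq1$, we have $\bar q\in\bar E'$ if and only if $\bar k'=0$.* Let $q'$ be the analogue of $q$ for $\psi$. Then $\bar v_2(\bar q')=1$ and $\bar v_1(\bar q')<n_1$. If $\bar k'=0$, then $\bar\mu_1(\bar q')=0$, which forces $\bar q'\in F\bar q$. Conversely, if $\bar q\in\bar E'$, subtract from it a multiple of $\bar q'$ to remove $\bar\mu_{2,1}$. By $(*)$ the result is zero, and (c) gives $\bar k'=0$.

Suppose that $\psi$ is not exceptional. We split off a first order factor that leaves a non-exceptional transformation of order $N-1$, and conclude by induction.

If $n_1>n_2$ and $\bar h\ne0$, take the factor $p$, for which $Rp=E$. The remainder has type $(n_1-1,n_2+1)$. The element $q$ of the new net is $h\phi$, so its invariant $k$ is invertible. By (c) and (d), the remainder is not exceptional.

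Otherwise $n_1=n_2$ or $\bar h=0$, so $n_2\ge0$ by (b), and $\rho>0$. Moreover $\bar q\notin\bar E'$, for otherwise (c) and (d) would make $\psi$ exceptional. By (a), we can choose an odd combination $\theta_1$ of the seeds that is nonzero on $\bar p$ and $\bar q$. We can also choose an even combination $\theta_0$ that is nonzero on $\bar\phi$ and, if $n_1\ge2$, on $\chi$. They define a right factor of type $(1,1)$. The remainder has type $(n_1-1,n_2-1)$, and has a full set of seeds as in Lemma 4.

The element $\bar p''$ of the new net lies in $X_{(1,0)}$ and is annihilated by $\theta_0$. If $n_1\ge2$, it is therefore not a multiple of $\chi$, so $\bar\mu_2(\bar p'')\ne0$. The new invariant $h$ is then invertible, and the remainder is not exceptional. If $n_1=1$, the remainder has order zero.

Now suppose that $\psi$ is exceptional. By (c) and (d), $\bar h=\bar k=0$ and $\bar q\in\bar E'$. So neither Laplace transformation exists. A right factor $\psi''$ of type $(1,1)$ would have $\bar q\in\overline{R\psi''}$, contrary to $(*)$. Finally, (a) shows that Lemma 4 applies with $\delta=e_1-e_0$ to every transformation of type $(2\rho,0)$ with $\rho\geq1$. Induction gives $\rho$ factors of type $(2,0)$. ∎

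**Remark 3.** Exceptional transformations exist. For $L=D_1D_2$, the seeds $x_1$ and $\xi_1$ give
$$M=\partial_1+x_1^{-1}(\xi_1D_1-1),\qquad L'=D_1D_2+x_1^{-1}\xi_1D_2 .$$
Here $\mu_2(M\phi)=-x_1^{-1}$, so the type is $(2,0)$, and $h=k'=0$.

## 5 Conclusions

The quasideterminant formula of Li and Nimmo is the case $s=1$ of a formula that holds for any number of twisted derivations. It includes Laplace transformations and describes all nondegenerate Darboux transformations with a full set of seeds.

For superderivatives, the irreducible factors of such a transformation have order at most $\max(2,2s-3)$, and this is optimal for every $s\ge2$. For $s=2$, the failure of first order factorization is decided by the type and by one Laplace invariant of each of the two operators. Transformations whose leading coefficients are not invertible are not covered by these results.
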